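\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times,hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\blfootnote[1]{%
  \begingroup
  \renewcommand\thefootnote{}\footnote{#1}%
  \addtocounter{footnote}{-1}%
  \endgroup
}

\begin{document}

\begin{center}
\textbf{\large Short proofs of two factorization theorems}\\[4pt]
\textbf{\large of Filaseta, Martirosyan and Swan}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\smallskip
\begin{abstract}
Filaseta, Martirosyan and Swan proved that the non-reciprocal part of $x^{d_r}+\cdots+x^{d_1}+p$ is irreducible whenever $p$ is prime and the exponents are distinct positive integers. We give a self-contained proof of about ten lines. We also give a short proof of their description of the factors of $\Phi_{\ell^t p}(x)+\Phi_{\ell^t q}(x)$ for primes $p>q>\ell$, replacing their trigonometric estimates and analysis of residue classes by a single equation in roots of unity.
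\end{abstract}

\blfootnote{2020 Mathematics Subject Classification: Primary 11R09; Secondary 11C08, 11R18}
\blfootnote{Keywords: non-reciprocal part, Ljunggren's method, sums of cyclotomic polynomials}

\section{Introduction}

For a non-zero polynomial $w(x)$, write $\widetilde w(x)=x^{\deg w}w(1/x)$, and call $w(x)$ \textit{reciprocal} when $\widetilde w(x)=\pm w(x)$. If $w(x)$ is monic, then $\widetilde w(0)=1$. In particular, a monic reciprocal polynomial has constant term $\pm1$.

Every monic polynomial in $\mathbb Z[x]$ is a product of monic irreducible polynomials in $\mathbb Z[x]$. Deleting the reciprocal factors from this product leaves the \textit{non-reciprocal part}, and deleting only the cyclotomic polynomials $\Phi_n(x)$ leaves the \textit{non-cyclotomic part}. Our subject is the polynomial
\begin{equation}\label{Feq}
F(x)=x^{d_r}+\cdots+x^{d_1}+p,
\qquad r\ge1,\quad d_r>\cdots>d_1\ge1,\quad p\text{ prime},
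\end{equation}
and our first aim is a simpler proof of the main theorem of \cite{fms}.

\begin{theorem}[Filaseta, Martirosyan and Swan]\label{mainthm}
Every polynomial of the form \eqref{Feq} has an irreducible non-reciprocal part.
\end{theorem}

The only earlier proof that we know is the one in \cite[Section~2]{fms}, which already incorporates a simplification by A.~Borisov. It assumes that the theorem fails and proceeds in four steps.
\begin{enumerate}[label=(\alph*)]
\item A lemma of Filaseta and Solan \cite{filsol} is quoted to write $F=uv$ with neither factor reciprocal.
\item The absence of positive real roots determines the signs of $u(0)$ and $v(0)$.
\item The polynomial $W=u\tilde v$ is shown to be of the form \eqref{Feq}, with the same degree and number of terms as $F$.
\item Borisov's identity $F(\widetilde W-\widetilde F)=(F-W)\widetilde W$ produces a contradiction.
\end{enumerate}
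Our proof keeps the idea behind (c) and has no need of the lemma in (a), the roots in (b) or the identity in (d). We show directly that each irreducible factor with constant term $\pm1$ is reciprocal. One equation settles both the sign of $W(0)$ and the size of the other coefficients of $W$, and the conclusion then follows because $u$ divides $F-W$.

Theorem~\ref{mainthm} is applied in \cite{fms} to the following problem.

\begin{conjecture}[C.~Nicol \cite{nicol}]\label{nicolconj}
For all integers $n,m\ge2$, the sum $\Phi_n(x)+\Phi_m(x)$ becomes either $2$ or irreducible over $\mathbb Q$ once its cyclotomic factors are divided out.
\end{conjecture}

For one family of sums, \cite{fms} confirms the conjecture and also determines which cyclotomic polynomials occur as factors.

\begin{theorem}[Filaseta, Martirosyan and Swan]\label{sumthm}
Fix primes $p>q>\ell$ and an integer $t\ge0$. The sum $\Phi_{\ell^tp}(x)+\Phi_{\ell^tq}(x)$ has an irreducible non-cyclotomic part. Its cyclotomic factors are exactly the $\Phi_{d\ell^j}(x)$ for which $0\le j\le t-1$ and the positive integer $d$, prime to $\ell$, satisfies at least one of these conditions:
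\begin{enumerate}[label=(\roman*)]
\item\label{first}
$\ell$ is odd, $q\equiv-p\pmod d$, and $d=2^{s+1}d_o$, where $2^s$ is the largest power of $2$ dividing $\ell-1$ and $d_o$ is an odd divisor of $\ell-1$;
\item\label{second}
$\ell\equiv3\pmod4$, $4\mid d$, $d\mid(\ell+1)$, and $q\equiv p+d/2\pmod d$.
\end{enumerate}
\end{theorem}

In \cite[Section~4]{fms}, the list of cyclotomic factors takes several pages to establish. The argument uses the Gauss--Lucas theorem, trigonometric inequalities for extremal sums of roots of unity, and a case analysis of when two arithmetic progressions coincide modulo $d$. Our second aim is to obtain the list by a different method, which reads it off from the equation $2(1+abc)=(1+c)(a+b)$ in roots of unity $a$, $b$ and $c$.

Section~2 contains the whole proof of Theorem~\ref{mainthm}. The irreducibility assertion in Theorem~\ref{sumthm} is treated in Section~3, and the cyclotomic factors are found in Section~4. Section~5 comments on constant terms that are not positive primes.

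\section{A proof of Theorem~\ref{mainthm}}

Reversing one factor of a polynomial is a device of Ljunggren \cite{ljunggren}. Comparing the sum of the resulting coefficients with the sum of their squares comes from Filaseta's work on $0,1$-polynomials \cite{fil}, and is used in \cite[Lemma~2.2]{fms}. Like Borisov, we finish by looking at a term of lowest degree. That last step is also related to the uniqueness statement \cite[Lemma~6.1]{fms}, which is proved there by a recursion and for another purpose. None of these results is assumed below.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Write $F$ as a product of monic irreducible polynomials in $\mathbb Z[x]$. As $F(0)$ is prime, one factor has constant term $\pm p$, and so is not reciprocal, while all the others have constant term $\pm1$. Let $v$ be any of the others. It suffices to show that $\tilde v=v$.

Write $F=uv$, so that $u(0)=\pm p$, and put $W=u\tilde v=\sum_i w_ix^i$. Since $\tilde v(x)=x^{\deg v}v(1/x)$, we have
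\[
W(x)W(1/x)=F(x)F(1/x)\qquad\text{and}\qquad W(1)=F(1).
\]
The constant terms in the first equation give $\sum_i w_i^2=p^2+r$, and the second equation says $\sum_i w_i=p+r$. Hence
\begin{equation}\label{keyeq}
\sum_{i\ge0}w_i(w_i-1)=p(p-1).
\end{equation}
No summand is negative, and $w_0=u(0)=\pm p$ already contributes at least $p(p-1)$. Thus $w_0=p$, and $w_i\in\{0,1\}$ for $i\ge1$. Every coefficient of
\[
F-W=u\cdot(v-\tilde v)
\]
is therefore $0$ or $\pm1$. But the lowest term of a non-zero multiple of $u$ in $\mathbb Z[x]$ has coefficient divisible by $p$. So $\tilde v=v$.
\end{proof}

\section{An application of Theorem~\ref{mainthm}}

The deduction in this section follows \cite[Section~3]{fms}, and we include it so that the proof of Theorem~\ref{sumthm} is complete. We use the textbook facts that $\Phi_n(x)$ is irreducible, that $\Phi_n(x)=x^{\phi(n)}\Phi_n(1/x)$ for $n>1$, that $\Phi_{2n}(x)=\Phi_n(-x)$ for odd $n>1$, and that for a prime $\rho$,
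\begin{equation}\label{cyceq}
\Phi_n(x^\rho)=
\begin{cases}
\Phi_{\rho n}(x)&\text{if }\rho\mid n,\\
\Phi_{\rho n}(x)\,\Phi_n(x)&\text{if }\rho\nmid n.
\end{cases}
\end{equation}

In this section and the next, $p>q>\ell$ are the primes of Theorem~\ref{sumthm}, so $p$ and $q$ are odd. Set
\[
f(x)=\Phi_{\ell p}(x)+\Phi_{\ell q}(x).
\]
By \eqref{cyceq},
\begin{equation}\label{multeq}
\Phi_\ell(x)f(x)=\Phi_\ell(x^p)+\Phi_\ell(x^q)=2+\sum_{i=1}^{\ell-1}\big(x^{pi}+x^{qi}\big).
\end{equation}
In particular, $f(x)$ is monic and $f(0)=f(1)=2$.

\begin{lemma}\label{reciplem}
If $z\ne0$ and $f(z)=f(1/z)=0$, then $z^{(\ell-1)(p-q)}=1$.
\end{lemma}

\begin{proof}
We have
\[
0=z^{\phi(\ell p)}f(1/z)-f(z)=\big(z^{(\ell-1)(p-q)}-1\big)\Phi_{\ell q}(z).
\]
The last factor is not $0$, since otherwise $z$ would be a common root of $\Phi_{\ell p}(x)$ and $\Phi_{\ell q}(x)$.
\end{proof}

\begin{corollary}\label{irredcor}
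For each positive integer $N$, the non-cyclotomic part of $f(x^N)$ is irreducible.
\end{corollary}

\begin{proof}
No exponent $qi$ in \eqref{multeq} is divisible by $p$, so the exponents there are distinct. Hence $f(x^N)$ divides a polynomial of the form \eqref{Feq} with constant term $2$. One monic irreducible factor of $f(x^N)$ has constant term $\pm2$, and so is neither reciprocal nor cyclotomic. By Theorem~\ref{mainthm}, the others are reciprocal. If $\alpha$ is a root of one of them, then Lemma~\ref{reciplem} applies to $z=\alpha^N$. Thus $\alpha$ is a root of unity, and that factor is cyclotomic.
\end{proof}

\section{The proof of Theorem~\ref{sumthm}}

It remains to find the roots of unity at which $f(x)$ vanishes. We will use the conjugacy of $\zeta$ and $-\zeta$ when the order of $\zeta$ is divisible by $4$. This is a familiar tool for locating cyclotomic factors; see Bradford and Davenport \cite{bd} and Beukers and Smyth \cite{bs}.

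\begin{lemma}\label{rootlem}
A root of unity $\zeta$ satisfies $f(\zeta)=0$ if and only if $\ell$ is odd and at least one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $\zeta^{\ell-1}=-1$ and $\zeta^{p+q}=1$;
\item\label{B} $\zeta^{\ell+1}=1$ and $\zeta^{p-q}=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be the order of $\zeta$, and put $a=\zeta^p$, $b=\zeta^q$ and $c=a^{\ell-1}$. Whenever $b^{\ell-1}=c$, equation \eqref{multeq} and $(x-1)\Phi_\ell(x)=x^\ell-1$ give
\begin{equation}\label{ideq}
\begin{split}
(a-1)(b-1)\Phi_\ell(\zeta)f(\zeta)
&=(ac-1)(b-1)+(bc-1)(a-1)\\
&=2(1+abc)-(1+c)(a+b).
\end{split}
\end{equation}

Suppose that $\ell$ is odd and that \ref{A} or \ref{B} holds. Under \ref{A}, we have $b^{\ell-1}=c=-1$ and $ab=1$. Under \ref{B}, we have $b=-a$, so $b^{\ell-1}=c$ and $abc=-a^{\ell+1}=-1$. In both cases, \eqref{ideq} applies and its right side is $0$. Also, in both cases $-1$ is an even power of $\zeta$, so $4\mid d$ and none of $\zeta^p$, $\zeta^q$, $\zeta^\ell$ is $1$. Therefore $f(\zeta)=0$.

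Conversely, suppose $f(\zeta)=0$. Complex conjugation gives $f(1/\zeta)=0$, so $d$ divides $(\ell-1)(p-q)$ by Lemma~\ref{reciplem}. It follows that $b^{\ell-1}=c$ and that $\gcd(d,pq)=1$. Thus $a$ and $b$ have order $d$, and $d>1$ since $f(1)=2$. From \eqref{ideq}, we obtain
\begin{equation}\label{abceq}
2(1+abc)=(1+c)(a+b).
\end{equation}

We first exclude $c=1$ and $a=b$. If $c=1$, then \eqref{abceq} reads $(1-a)(1-b)=0$, contrary to $d>1$. If $a=b$, then it reads $(1-a)(1-a^\ell)=0$, so $d=\ell$. In that case, \eqref{cyceq} gives
\[
f(\zeta)=\frac{\Phi_p(\zeta^\ell)}{\Phi_p(\zeta)}+\frac{\Phi_q(\zeta^\ell)}{\Phi_q(\zeta)}
=(p+q)\,\frac{\zeta-1}{a-1}\ne0,
\]
again a contradiction. As $a\ne b$ but $a^{\ell-1}=b^{\ell-1}$, the prime $\ell$ is odd. Hence $c$ and $b/a$ are powers of $\zeta^2$, and neither is $1$.

Assume that $4\nmid d$, so that $c$ and $b/a$ have odd order. If $\eta\ne1$ has odd order $2h-1$, then
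\[
\frac1{1+\eta}=\frac{1-\eta^{2h}}{1-\eta^2}=1+\eta^2+\cdots+\eta^{2h-2}.
\]
The right side of \eqref{abceq}, namely $a(1+c)(1+b/a)$, is therefore a unit of $\mathbb Z[\zeta]$. This is impossible, as $1/2$ is not an algebraic integer.

So $4\mid d$. Then $-\zeta$ also has order $d$, and $\zeta\mapsto-\zeta$ defines an automorphism of $\mathbb Q(\zeta)$. It negates $a$ and $b$ and fixes $c$. Thus it fixes the left side of \eqref{abceq} and negates the right side, and both sides must be $0$. In other words,
\[
abc=-1,\qquad\text{and either }\ c=-1\ \text{ or }\ b=-a.
\]
If $c=-1$, then $a^{\ell-1}=-1$ and $\zeta^{p+q}=ab=1$. If $b=-a$, then $a^{\ell+1}=-abc=1$ and $\zeta^{p-q}=-1$. Since $a$ is conjugate to $\zeta$, these give \ref{A} and \ref{B}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sumthm}]
Let $\zeta$ have order $d$. The equation $\zeta^{\ell-1}=-1$ says that $d$ divides $2(\ell-1)$ but not $\ell-1$. Hence, for odd $\ell$, condition \ref{A} is the same as \ref{first}. Since $p-q$ is even, the equation $\zeta^{p-q}=-1$ says that $4\mid d$ and $q\equiv p+d/2\pmod d$. Hence \ref{B} is the same as \ref{second}. By Lemma~\ref{rootlem}, $f(\zeta)=0$ precisely when $d$ satisfies \ref{first} or \ref{second}. Note that either condition forces $\ell\nmid d$.

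Suppose $t\ge1$, and put $N=\ell^{t-1}$. By \eqref{cyceq}, the sum in the theorem is $f(x^N)$, so Corollary~\ref{irredcor} gives the first assertion. If $\xi$ has order $d\ell^j$ with $\ell\nmid d$, then $\xi^N$ has order $d$ when $j\le t-1$, and order divisible by $\ell$ otherwise. Thus $f(\xi^N)=0$ if and only if $j\le t-1$ and $d$ satisfies \ref{first} or \ref{second}. This is the second assertion.

Finally, suppose $t=0$. Corollary~\ref{irredcor} and Lemma~\ref{rootlem}, used with $\ell=2$, show that $\Phi_{2p}(x)+\Phi_{2q}(x)$ is irreducible. Replacing $x$ by $-x$, we see that $\Phi_p(x)+\Phi_q(x)$ is irreducible. Its constant term is $2$, so it has no cyclotomic factor, as the theorem asserts.
\end{proof}

\section{Concluding remarks}

The primality of $p$ enters the proof of Theorem~\ref{mainthm} only in its first paragraph. If $p$ in \eqref{Feq} is replaced by any integer $m\ge2$, the second paragraph shows, without change, that every monic factor $v$ with $v(0)=\pm1$ satisfies $\tilde v=v$. Consequently, counting with multiplicity, the non-reciprocal part of $x^{d_r}+\cdots+x^{d_1}+m$ has no more irreducible factors than $m$ has prime factors. The polynomial $x^4+4=(x^2+2x+2)(x^2-2x+2)$, noted in \cite{fms}, attains this bound.

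The constant term does need to be positive. With $-p$ in place of $p$, the right side of \eqref{keyeq} becomes $p(p+1)$, which the contribution of $w_0=p$ no longer exhausts. The theorem then fails, since
\[
x^5+x^3+x^2+x-2=(x^3+x^2-1)(x^2-x+2)
\]
is a product of two irreducible polynomials, neither of which is reciprocal.

\begin{thebibliography}{9}

\bibitem{bs}
F.~Beukers and C.~J.~Smyth, \textit{Cyclotomic points on curves}, Number theory for the millennium, I (Urbana, IL, 2000), A~K~Peters, Natick, MA, 2002, 67--85.

\bibitem{bd}
R.~J.~Bradford and J.~H.~Davenport, \textit{Effective tests for cyclotomic polynomials}, Symbolic and algebraic computation (Rome, 1988), Lecture Notes in Comput.\ Sci.\ 358, Springer, Berlin, 1989, 244--251.

\bibitem{fil}
M.~Filaseta, \textit{On the factorization of polynomials with small Euclidean norm}, Number theory in progress, Vol.~1 (Zakopane-Ko\'scielisko, 1997), de Gruyter, Berlin, 1999, 143--163.

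\bibitem{fms}
M.~Filaseta, L.~Martirosyan and L.~C.~Swan, \textit{On the factorization of $x^{d_r}+x^{d_{r-1}}+\cdots+x^{d_2}+x^{d_1}+p$ and a conjecture of C.~Nicol}, arXiv:2610.05568 (2026).

\bibitem{filsol}
M.~Filaseta and I.~Solan, \textit{An extension of a theorem of Ljunggren}, Math.\ Scand.\ 84 (1999), 5--10.

\bibitem{ljunggren}
W.~Ljunggren, \textit{On the irreducibility of certain trinomials and quadrinomials}, Math.\ Scand.\ 8 (1960), 65--70.

\bibitem{nicol}
C.~Nicol, posting to sci.math.research, August 25, 2000, as cited in \cite{fms}.

\end{thebibliography}
\end{document}
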